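\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{Paying for Reasons: A Short Proof of the Deliberation Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explanations make forecasts easier to combine, but they take effort to write. Srinivasan, Karger, Bakker and Chen proposed a deliberation mechanism to pay for them. Their main theorem says that exerting effort and truthfully reporting beliefs and rationales is a perfect Bayesian equilibrium. We give a short, self-contained proof from one identity for the log score and the tower property. It keeps their payments, threshold and strictness claims, and it needs no Gaussian structure. The proof also exposes a hypothesis that the original argument uses implicitly: the effort decision is evaluated ex ante. If experts choose effort after seeing their signals, as the original protocol reads literally, the theorem is false. For that timing we recover the whole conclusion, at the same expected cost to the principal, by paying part of the reward as a flat fee.
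\end{abstract}

\section{Introduction}

Two forecasters who agree may have found separate evidence, or they may have read the same article. A listener needs their reasons to tell which. \citet{skbc}, whom we call SKBC, built a \emph{deliberation mechanism} on this observation. Experts report in turn to a supervisor, and each is paid for improving the supervisor's forecast. The supervisor commits to leaving the forecast unchanged when a report has no rationale. The main result (SKBC, Theorem 8) is that effort and truthful reporting form a perfect Bayesian equilibrium (PBE) once each expert's expected payment exceeds the cost of writing.

We reduce this result to one formula. Suppose the standing forecast is $q$, and an expert with posterior $p$ submits the number $r$ with any rationale. The expert's expected utility is
\[
\underbrace{a\,\KL{p}{q}-c}_{\text{value of effort}}\;-\;\underbrace{a\,\KL{p}{r}}_{\text{loss from misreporting}},
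\]
where $D$ is the Kullback--Leibler divergence, $a$ scales the payment and $c$ is the cost. The second term gives strict truthfulness for beliefs. The absence of the rationale gives weak truthfulness for rationales. The first term settles effort. The supervisor's loss from any deviation is a sum of terms of the second kind.

The mechanism is due to SKBC, as is the plan of combining a proper score with a supervisor who echoes the experts. The identity behind the formula is classical. Our simplification is to treat all deviations together. We do not split rationales into old and new information, separate consistent from inconsistent reports, or compute any posterior. The same identity also shortens the result that motivates the commitment (SKBC, Theorem 7). Their proof of it compares the two aggregation rates by calculus, differentiates under an expectation and applies Stein's lemma. Ours compares two coefficients.

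One qualification is needed. SKBC's threshold for $a$, and their proof, compare $c$ with the payment averaged over all signals. Their protocol, however, lists the effort choice after the expert has formed a posterior. Under that literal order the theorem cannot be proved, because an expert with $p$ close to $q$ will not pay $c$ (Theorem~\ref{thm:false}). We therefore prove it with effort chosen ex ante and everything else unchanged (Theorem~\ref{thm:main}). We also prove it in the literal order, after a change of payments that preserves their expectation (Theorem~\ref{thm:fee}).

\paragraph{Outline} Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} gives the model. Section~\ref{sec:mech} describes the mechanism and proves the main theorem. Section~\ref{sec:alt} treats other timings, and Section~\ref{sec:conc} concludes. The appendix proves the supervisor's gain from rationales, which the main theorem does not use.

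\section{Related Work}\label{sec:related}

\paragraph{Eliciting Explanations} The closest work is \citet{skbc}, which contains the only earlier proof of the equilibrium theorem that we know. \citet{hossain} reward evidence through the liquidity of a market. \citet{dellapenna} studies how to keep a written report from influencing the label it is scored against.

\paragraph{Scoring Rules and Information} The log score goes back to \citet{good}, and the description of a proper score by its divergence is standard \citep{savage,gneiting}. Market scoring rules are due to \citet{hanson03,hanson07}. It is well known that a trader's expected profit under the logarithmic rule is a Kullback--Leibler divergence \citep[see][]{abernethy}. \citet{kong} express its average as a conditional mutual information and use this to shorten proofs about agreement and prediction markets. They also use the fact that announcing a posterior conveys all the speaker knows about the outcome. Our two lemmas are versions of these known facts, and we prove both.

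\paragraph{Costly Effort} Scaling a score to cover a binary effort cost is a familiar device \citep[see][]{schoenebeck}, and \citet{hartline} optimize the score for this purpose. In their setting effort buys the signal, so it is necessarily chosen first. A rationale can be written after the signal is known, which is why timing matters here.

\section{Model}\label{sec:model}

\subsection{Setup}

A principal wants to forecast $Y\in\{0,1\}$, which has common prior $\pi=\PP(Y=1)$. There is a supervisor with no private information, and there are experts $1,\dots,T$. The private information of expert $t$ is a signal $X_t$ and a rationale $\theta_t$. The joint law of $Y$ and all private information is common knowledge and otherwise arbitrary. All spaces are standard Borel, so regular conditional probabilities exist.

SKBC write beliefs as real log odds, $\logit p=\log\frac{p}{1-p}$. We use the equivalent convention that all posteriors and reported probabilities lie in $(0,1)$. The main theorem needs nothing more.

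\subsection{Information Structure}\label{sec:gauss}

Theorems~\ref{thm:gain} and~\ref{thm:false} concern SKBC's \emph{Gaussian model}. Each nonempty $B\subseteq\{1,\dots,T\}$ has an atom $Z_B$, and the atoms are independent given $Y$. Put
\[
X_A=\sum_{B\supseteq A}Z_B,\qquad X_t=X_{\{t\}},\qquad W_t=\sum_{B:\,\min B=t}Z_B .
\]
Read $\pm$ as $+$ when $Y=1$ and as $-$ when $Y=0$. Given $Y$, the signals $X_t$ are jointly normal with mean $\pm\mu$, variance $\sigma^2$ and pairwise correlation $\rho$, where $\mu,\sigma>0$. Also $W_t\mid Y\sim\mathcal N(\pm f_t\mu,f_t\sigma^2)$, where $f_1=1$ and $f_t=(1-\rho)^{1+(t-2)\alpha}$ for $t\ge2$, with $0<\alpha\le1$. Under truthful reporting, the information of expert $t$ is
\[
\mathcal F_t^{(0)}=\sigma(X_1,\dots,X_t)\qquad\text{or}\qquad
\mathcal F_t^{(1)}=\sigma\bigl(X_A:\emptyset\ne A\subseteq\{1,\dots,t\}\bigr),
\]
according as nobody or everybody supplies a rationale.

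\section{Deliberation Mechanism}\label{sec:mech}

The forecast starts at $q_0=\pi$. Step $t=1,\dots,T$ runs as follows.
\begin{enumerate}
\item Expert $t$ chooses effort $e_t\in\{0,1\}$, that is, whether to write a rationale.
\item The expert sees their private information and all earlier reports and forecasts, and forms a posterior $p_t$ for $Y=1$.
\item The expert reports a number $r_t$ and, if $e_t=1$, a rationale $\hat\theta_t$. Either may be false. We call this report $\kappa_t$.
\item The supervisor announces a forecast $q_t$, subject to the commitment that $q_t=q_{t-1}$ if $e_t=0$.
\end{enumerate}
We call this order \emph{ex-ante effort}. Section~\ref{sec:alt} moves the effort choice later.

\subsection{Background}

\begin{definition}[Log score and divergence]
For $y\in\{0,1\}$ and $p,q\in(0,1)$, let
\[
S(y,q)=y\log q+(1-y)\log(1-q),\qquad
\KL{p}{q}=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.
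\]
\end{definition}

\begin{lemma}[The cost of a wrong forecast]\label{lem:kl}
If $Y=1$ has probability $p$, then
\[
\E[S(Y,p)-S(Y,q)]=\KL{p}{q}\ge0,
\]
with $\KL{p}{q}=0$ only for $q=p$.
\end{lemma}
\begin{proof}
The identity is immediate from the definitions. The bound $\log x\le x-1$, strict for $x\neq1$, gives $-\KL{p}{q}\le(q-p)+(p-q)=0$, strictly for $q\ne p$.
\end{proof}

\begin{definition}[Perfect Bayesian equilibrium]
Strategies and beliefs form a PBE if the beliefs follow from the strategies by Bayes' rule wherever it applies, and each agent's continuation strategy is optimal at each of their information sets.
\end{definition}

\subsection{The Supervisor's and Experts' Game}

\paragraph{Utility} With scales $a_t>0$ and effort cost $c\ge0$, the utilities of the supervisor and of expert $t$ are
\[
U_S=\sum_{t=1}^T\bigl[S(Y,q_t)-S(Y,\pi)\bigr],\qquad
U_t=a_t\bigl[S(Y,q_t)-S(Y,q_{t-1})\bigr]-c\,e_t .
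\]

\paragraph{Strategies} In the profile ${\bf s}^*$, every expert chooses $e_t=1$ and reports $r_t=p_t$ and $\hat\theta_t=\theta_t$. An expert who has deviated to $e_t=0$ still reports $r_t=p_t$. The supervisor announces their own belief whenever $e_t=1$. With $p_0=\pi$, let
\[
G_t=\E\bigl[S(Y,p_t)-S(Y,p_{t-1})\bigr]\quad\text{under }{\bf s}^*.
\]
This is the denominator in SKBC's threshold $a_t>c/G_t$, which we write as $a_tG_t>c$.

\paragraph{Beliefs} In the profile ${\bf b}^*$, every report is believed, on or off the equilibrium path. Formally, there is a public belief about $Y$ and all private information, initially the prior. After $\kappa_t$ it is conditioned on expert $t$ having posterior $r_t$ and, if one is attached, rationale $\hat\theta_t$. Effort choices and forecasts do not change it. The supervisor holds the public belief, and each expert conditions it on their own private information. An expert who has not yet seen anything holds the law induced by ${\bf s}^*$.

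Conditioning leaves beliefs free on a null set of reports, which includes any report whose rationale contradicts its number. There we take the prior, reweighted to give $Y=1$ probability $r_t$. Where an expert's own conditioning is undetermined, any $p_t\in(0,1)$ will do.

\subsection{Analyzing Incentives}

We first identify the supervisor's belief.

\begin{lemma}[The supervisor adopts the reported number]\label{lem:echo}
Under ${\bf b}^*$, after any history ending in $\kappa_t$, the supervisor gives $Y=1$ probability $r_t$.
\end{lemma}
\begin{proof}
Work under the public belief before $\kappa_t$. A truthful report is a function of the expert's information and displays $p_t$. The tower property gives $\PP(Y=1\mid\kappa_t)=\E[p_t\mid\kappa_t]=r_t$. On the exceptional null set the claim holds by definition.
\end{proof}

The next result explains why the supervisor wants rationales. It is proved in the appendix and is not used below.

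\begin{theorem}[Rationales raise the supervisor's expected score]\label{thm:gain}
In the Gaussian model with $0<\rho<1$, let $p_t^{(i)}=\PP(Y=1\mid\mathcal F_t^{(i)})$. Then $\E\,S(Y,p_t^{(1)})>\E\,S(Y,p_t^{(0)})$ for every $t\ge2$. At $t=1$ the two scores are equal.
\end{theorem}

We now prove the main theorem.

\begin{theorem}[Effort and truthful reporting form a PBE; SKBC, Theorem 8]\label{thm:main}
Suppose effort is chosen ex ante and $a_tG_t>c$ for every $t$. Then $({\bf s}^*,{\bf b}^*)$ is a PBE. It is strictly truthful in beliefs: after any history with $e_t=1$, the expert's only optimal number and the supervisor's only optimal forecast are their true beliefs. It is weakly truthful in rationales.
\end{theorem}

\begin{proof}
Reports under ${\bf s}^*$ are truthful, so ${\bf b}^*$ obeys Bayes' rule. By Lemma~\ref{lem:echo}, ${\bf s}^*$ prescribes $q_t=r_t$ whenever $e_t=1$.

\emph{Experts.} After any history, an expert with $e_t=1$ who submits $(r_t,\hat\theta_t)$ has, by Lemma~\ref{lem:kl}, expected utility
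\begin{equation}\label{eq:expert}
a_t\KL{p_t}{q_{t-1}}-c-a_t\KL{p_t}{r_t}.
\end{equation}
This is maximized only at $r_t=p_t$, and it does not involve $\hat\theta_t$. With $e_t=0$ every report yields $0$. Ex ante, $q_{t-1}=p_{t-1}$ almost surely, so effort yields $a_tG_t-c>0$ and is optimal.

\emph{Supervisor.} Start after any report with $e_t=1$. All later experts will exert effort, and their reports do not depend on the forecasts. By Lemmas~\ref{lem:kl} and~\ref{lem:echo}, applied at each step, any continuation plan $q_t,\dots,q_T$ falls short of ${\bf s}^*$ in expected utility by
\[
\sum_{u=t}^T\E\,\KL{r_u}{q_u}.
\]
This is nonnegative, and it is positive if $q_t\ne r_t$.
\end{proof}

\begin{remark}[Ignoring inconsistent reports]
In their proof, SKBC let the supervisor ignore a report whose rationale contradicts its number. No such rule is needed, but the equilibrium survives it. Whatever forecast $q_t$ such a report induces, \eqref{eq:expert} holds with $q_t$ in place of $r_t$. The report is therefore never profitable, and it is strictly worse unless $q_t=p_t$.
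\end{remark}

\section{Alternative Deliberation Mechanisms}\label{sec:alt}

\paragraph{Choosing Effort Later} Call effort \emph{public} if it is chosen after the expert sees the history but before they see their private information. Call it \emph{interim} if it is chosen after they see both. Interim effort is the literal order of SKBC's protocol.

The proof of Theorem~\ref{thm:main} used the timing and the threshold only to compare the two effort levels. Setting $r_t=p_t$ in \eqref{eq:expert} gives the exact condition for that comparison in general.

\begin{observation}[The effort condition]\label{obs:iff}
Under any of the three timings, $({\bf s}^*,{\bf b}^*)$ is a PBE if and only if
\begin{equation}\label{eq:iff}
a_t\,\E\bigl[\KL{p_t}{q_{t-1}}\bigm| I\bigr]\ge c
\end{equation}
for every $t$ and every information set $I$ at which expert $t$ chooses effort. The truthfulness claims of Theorem~\ref{thm:main} then hold as well.
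\end{observation}

For ex-ante effort the left side of \eqref{eq:iff} is $a_tG_t$, so SKBC's threshold cannot be lowered. For the later timings no fixed scale suffices.

\begin{theorem}[The ex-ante hypothesis cannot be dropped]\label{thm:false}
Consider the Gaussian model with $c>0$ and any constants $a_t>0$.
\begin{enumerate}
\item With interim effort, there is no PBE in which expert $1$ exerts effort almost surely.
\item With public effort and $T\ge2$, the pair $({\bf s}^*,{\bf b}^*)$ is not a PBE.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\logit p_1=\logit\pi+2\mu X_1/\sigma^2$, the posterior $p_1$ has positive density throughout $(0,1)$. An expert who declines effort gets $0$.

For the first claim, Lemma~\ref{lem:kl} shows that effort gives expert $1$ at most $a_1\KL{p_1}{\pi}-c$, however the supervisor responds. This is negative for $p_1$ near $\pi$.

For the second, expert $2$ chooses effort while giving $Y=1$ probability $q_1=p_1$. Since $S\le0$, effort yields at most
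\[
a_2\bigl[-p_1\log p_1-(1-p_1)\log(1-p_1)\bigr]-c .
\]
This is negative for $p_1$ near $0$ or $1$.
\end{proof}

\paragraph{Reimbursing the Rationale} The original budget is large enough for every timing. The principal need only use part of it to reimburse the cost directly.

\begin{theorem}[A flat fee restores the equilibrium at the same expected cost]\label{thm:fee}
Suppose $a_tG_t>c$ for every $t$, and replace the payment to expert $t$ by
\[
c\,e_t+\Bigl(a_t-\frac{c}{G_t}\Bigr)\bigl[S(Y,q_t)-S(Y,q_{t-1})\bigr].
\]
Then all conclusions of Theorem~\ref{thm:main} hold under each of the three timings. The expected payment to expert $t$ is still $a_tG_t$.
\end{theorem}
\begin{proof}
The utilities are those of the original game with cost $0$ and scales $a_t-c/G_t>0$. Condition \eqref{eq:iff} for that game holds because $D\ge0$. The expected payment is $c+(a_t-c/G_t)G_t=a_tG_t$.
\end{proof}

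\section{Conclusion and Future Work}\label{sec:conc}

The deliberation equilibrium rests on two elementary facts. An uninformed listener adopts a truthfully reported posterior, and a wrong forecast loses its divergence from that posterior. The structure of overlapping information is needed only to show that rationales are worth buying. The same argument shows that the original payments secure effort ex ante, and that a flat fee secures it after experts have seen their signals. It remains to describe the equilibria with interim effort and no fee. There some experts will withhold rationales, and the supervisor's forecast affects which ones.

\appendix
\section{Proofs}

\noindent\textbf{Theorem~\ref{thm:gain}.}
\emph{In the Gaussian model with $0<\rho<1$, we have $\E\,S(Y,p_t^{(1)})>\E\,S(Y,p_t^{(0)})$ for every $t\ge2$, with equality at $t=1$.}

\begin{proof}
At $t=1$ the two $\sigma$-algebras coincide, so let $t\ge2$. Since $\mathcal F_t^{(0)}\subseteq\mathcal F_t^{(1)}$, Lemma~\ref{lem:kl}, applied given $\mathcal F_t^{(1)}$, shows that the difference of expected scores is $\E\,\KL{p_t^{(1)}}{p_t^{(0)}}$. It suffices to show that the two posteriors differ almost surely. We do this by comparing the weights they put on $W_t$.

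Let $\mathcal G$ be generated by the $X_A$ with $\emptyset\ne A\subseteq\{1,\dots,t\}$ and $A\ne\{t\}$. These are sums of atoms $Z_B$ with $\min B<t$, so $\mathcal G$ is independent of $W_t$ given $Y$. Inclusion--exclusion gives
\[
W_t=\sum_{A\subseteq\{1,\dots,t-1\}}(-1)^{|A|}X_{A\cup\{t\}} .
\]
Hence $X_t-W_t$ is $\mathcal G$-measurable, and $\mathcal F_t^{(1)}$ is generated by $\mathcal G$ and $W_t$. The log likelihood ratio of $W_t$ is $kW_t$, where $k=2\mu/\sigma^2$. Therefore
\[
\logit p_t^{(1)}=\logit\PP(Y=1\mid\mathcal G)+kW_t .
\]

The conditional covariance matrix $\Sigma$ of $X=(X_1,\dots,X_t)$ satisfies $\Sigma\mathbf 1=(\sigma^2/w)\mathbf 1$, where $w=1/(1+(t-1)\rho)<1$. The log likelihood ratio of $X$ is $2\mu\mathbf 1^{\top}\Sigma^{-1}X$, so
\[
\logit p_t^{(0)}=\logit\pi+kw\,(X_1+\dots+X_t).
\]

The two log odds thus differ by $k(1-w)W_t$ plus a $\mathcal G$-measurable term. Given $Y$ and $\mathcal G$, this difference is normal with variance $k^2(1-w)^2f_t\sigma^2>0$. It is therefore nonzero almost surely.
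\end{proof}

\end{document}
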